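\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\arcs}{arcs}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\un}{\backslash}
\newcommand{\equivp}{\equiv^+}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{lemdef}[equation]{Lemma/Definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\begin{document}

\title{Winding numbers and Krammer's Garside groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krammer proved that the decompositions of a punctured disk into polygons of prescribed perimeters carry a Garside groupoid structure. We give a short proof for all perimeters at once. One decomposition lies below another if and only if the edges of the second, read as paths in the first, have at no point made more left turns than right turns. From this we read off the join of any set of elementary moves. The presentation, the lattice property and the cube condition follow, with no appeal to Artin's presentation and no inspection of rank~3 diagrams.
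\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Positive braids define a lattice ordering on the braid group, a fact which goes back to Garside \cite{gar69}. Krammer \cite{kra08} placed this lattice in a family. Give each puncture of a disk a label $\geq 2$. Let $L$ be the set of ways of cutting the disk into polygons, each with one puncture and with as many sides as its label prescribes. An elementary move rotates one arc through one edge. Krammer's theorem says that these moves, with one relation for each pair of arcs, form a Garside presentation of a groupoid whose automorphism groups are the label preserving braid groups. In particular the moves generate a lattice ordering $\leq$ on~$L$.

We give a short proof of this theorem, in its original form and for arbitrary labels (theorem~\ref{main}).

The proof in \cite{kra08} has three large parts. The presentation is derived from Artin's, through a subgroupoid of fans, auxiliary relations and three cases of diagrams. The cube condition is verified on eight shapes of graphs with 12 to 24 vertices. The Garside element is built from a compatibility relation between decompositions with different vertex sets. There is an exposition of the result in \cite[XIV.4]{ddgkm}. Qiu and Woolf \cite{qw18} obtain Garside groupoids for all Dynkin quivers from tilting theory in Calabi--Yau categories; their type $A$ corresponds to constant labels. We know of no other proof for general labels.

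We replace all three parts by a direct description of the ordering. Write the edges of $y\in L$ as paths along the edges of $x\in L$. Along each path keep a running total of right turns minus left turns, called the {\em height}. Then
\[ x\leq y\quad\Longleftrightarrow\quad\text{no height is negative.} \]
Moreover, if $x\leq y$ then rotating a set of arcs of $x$ simultaneously gives a decomposition $\leq y$ precisely when none of these arcs occurs at height~$0$. This is a condition on one arc at a time, so the simultaneous rotation is the join of the separate ones. Two arcs give the relations, three give the cube condition, and all arcs together give the Garside element.

Several ideas are borrowed. The closest earlier work is by Wiest \cite{wie09}. He labels the curve diagram of a braid by the same count of turns and, taking Garside's theory as known, shows that the extreme labels are the infimum and supremum of the braid. His proof, like our lemma~\ref{descent}, lowers the top label without disturbing the bottom one. Related gradings appear in \cite{ks02} and \cite{bt11}. Our ordering and lemmas~\ref{extreme}(b) and~\ref{descent} are modelled on silting theory \cite[\S2]{ai12}, \cite{am17}, whose surface version is in \cite{cs20}. The crossing in lemma~\ref{extreme}(b) is a ``kiss'' in the sense of \cite{mcc17}. Primitives of the orientation cocycle are familiar from the bounded Euler class \cite{ghy01}. The passage from local joins to a lattice in subsection~\ref{reversing} is the usual one \cite{gar69}, \cite{deh02}, \cite{qw18}. What we add is a definition of heights for arbitrary labels by a single identity, and its use to prove that the Garside structure exists.

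Sections~\ref{groupoid} and~\ref{tuples} contain the definitions needed to state the theorem. Heights are studied in section~\ref{heights} and the theorem is proved in section~\ref{result}. The last section, which is not needed for the proof, extends Wiest's formula.

\begin{remark} We use no result from Garside theory or from the works just mentioned. We do use two standard facts about surfaces \cite[chapters 1 and~2]{fm12}.
\begin{itemize}
\item A homeomorphism of a once punctured disk which fixes the boundary pointwise is isotopic to the identity.
\item Consider two systems of simple, essential, pairwise non-homotopic arcs in a punctured disk, each with disjoint interiors and with endpoints on the boundary. If they are homotopic arc by arc, relative to endpoints, then they are ambient isotopic.
\end{itemize}
\end{remark}

\section{The groupoid of decompositions} \label{groupoid}

\subsection{Introduction}

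The definitions in this section are those of \cite{kra08}, except that the relations are given by formulas instead of pictures.

\subsection{Admissible decompositions}

Fix an oriented closed disk $D$, a set $P$ of $n$ interior points called {\em punctures}, a {\em labelling} $\ell\colon P\to\zz_{\geq2}$, and a set $Q$ of $2+\sum_{p}(\ell(p)-2)$ boundary points. For $n=1$ everything below is trivial, so we assume $n\geq2$.

An {\em admissible decomposition} is a cell decomposition of $D$ with vertex set $Q$ and embedded closed cells, in which each $2$-cell or {\em region} has one puncture $p$ in its interior and has $\ell(p)$ sides. The edges not in $\partial D$ are called {\em arcs}. There are $n-1$ of them, and each cuts $D$ in two. The edges at a vertex are linearly ordered counterclockwise, because the vertex lies on~$\partial D$.

Let $L$ be the set of admissible decompositions up to isotopy relative to $P\cup\partial D$. Let $M$ be the group of isotopy classes of homeomorphisms of $D$ which fix $\partial D$ pointwise and preserve $P$ and~$\ell$. It acts on $L$ with finitely many orbits. The action is free, since each region is a once punctured disk.

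The groupoid $G$ has the orbits $Mx$ as objects. Its morphisms are the orbits $M(x,y)$ of pairs, multiplied by the rule $M(x,y)\,M(y,z)=M(x,z)$.

\subsection{Rotations}

\begin{definition} Let $I$ be a set of arcs of $x\in L$. The edges not in $I$ cut $D$ into polygons. In each polygon, drag a thin collar of the boundary counterclockwise until every vertex reaches the next, and carry the arcs of $I$ along. The result is written $x_I\in L$. We put $x_A=x_{\{A\}}$ and $x\Delta=x_{\arcs(x)}$.
\end{definition}

Thus each end of an arc $A\in I$ slides along the last edge before $A$, at that vertex, which is not in~$I$. Call these two edges $E$ and $F$, and direct them away from~$A$. Then $A$ is replaced by an arc $A'$ with
\begin{equation} A'\simeq E^{-1}AF, \label{slide} \end{equation}
where $\simeq$ denotes homotopy of paths in $D\smallsetminus P$.

We call $(x,x_A)$ an {\em elementary pair} and $M(x,x_A)$ an {\em elementary morphism}. We write $x\leq y$ if a sequence of elementary pairs, possibly empty, leads from $x$ to~$y$. Reversing the orientation of $D$ reverses all elementary pairs, and therefore reverses~$\leq$. We refer to this as {\em mirror symmetry}.

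\subsection{Elementary relations}

Let $A,B$ be distinct arcs of~$x$. Let $\alpha$ stand for rotating $A$, or the arc that has taken its place, and define $\beta$ likewise. Read from left to right and starting at $x$, the {\em elementary relation} for $A,B$ is as follows.
\begin{enumerate}
\item[(i)] $\alpha\beta=\beta\alpha$ if $A,B$ are not adjacent sides of a region.
\item[(ii)] $\alpha\beta=\beta\alpha\beta$ if they are adjacent sides of a region which is not a bigon, and $A$ comes before $B$ at their common vertex.
\item[(iii)] $\alpha\beta\alpha=\beta\alpha\beta$ if they bound a bigon.
\end{enumerate}
In \cite{kra08} these are (ER1) and (ER2), then (ER3), then (ER4). We need only that they do describe relations, with the following endpoint.

\begin{lemma} \label{relation} Both sides of the elementary relation for $A,B$ lead from $x$ to $x_{\{A,B\}}$.
\end{lemma}

\begin{proof} In (i) neither arc slides along the other, before or after the other has moved. In (ii) direct $A,B$ away from their common vertex. The new arcs of $x_{\{A,B\}}$ are of the form $E^{-1}AF$ and $E^{-1}BF'$. The word $\alpha\beta$ produces them one after the other. By (\ref{slide}), and up to the direction of arcs, $\beta\alpha\beta$ acts by
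\[ (A,B)\to(A,\,A^{-1}BF')\to(E^{-1}BF',\,A^{-1}BF')\to(E^{-1}BF',\,E^{-1}AF). \]
In (iii) the same computation, with $F=F'$, applies at each of the two vertices of the bigon and gives the two sides of the relation.
\end{proof}

\section{Garside tuples} \label{tuples}

We recall from \cite{kra08} what has to be proved. Elementary morphisms will be called {\em letters}. A {\em word} is a composable sequence of letters and formal inverses of letters. It is {\em positive} if it contains no inverses.

Two distinct letters $a,b$ with the same source begin the two sides of exactly one elementary relation, which we write
\[ a\,f(a,b)=b\,f(b,a). \]
We let $f(a,a)$ be empty. Let $G^+$ be the category presented by the letters and these relations. We write $u\equivp v$ if two positive words are equal in~$G^+$.

A {\em reversing step} replaces a subword $a^{-1}b$ by $f(a,b)\,f(b,a)^{-1}$. If $u,v$ are positive, and reversing steps turn $u^{-1}v$ into $v'u'^{-1}$ with $u',v'$ positive, then we put $u\un v=v'$. (The order of the steps will not matter to us.)

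\begin{definition} \label{tuple} Let $\phi$ be an automorphism, written on the right, of the directed graph of objects and letters, such that $f(a,b)\phi=f(a\phi,b\phi)$. For each object $X$ let $\Delta_X\in G^+(X,X\phi)$. Together with the letters and $f$, these form a {\em Garside tuple} if the following hold.
\begin{itemize}
\item {\em Atomicity.} For each morphism of $G^+$, the number of factors in a factorisation into nontrivial morphisms is bounded.
\item {\em Cube condition.} For letters $a,b,c$ with the same source, \[ (a\un b)\un(a\un c)\equivp(b\un a)\un(b\un c), \] unless both sides are undefined.
\item {\em Garside automorphism.} For each letter $a$ from $X$ to $Y$ we have $\Delta_X\in aG^+$ and $a\Delta_Y=\Delta_X(a\phi)$ in $G^+$.
\end{itemize}
\end{definition}

\section{Heights} \label{heights}

\subsection{Introduction}

In the universal covering of $D\smallsetminus P$, all decompositions become planar trees on one cyclically ordered set. We compare two such trees by counting turns.

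\subsection{Trees}

Give $D\smallsetminus P$ a complete hyperbolic metric with geodesic boundary. Its universal covering is a convex subset of the hyperbolic plane, whose closure in the compactified plane is a disk. The preimage $V$ of $Q$ lies on the boundary of this disk. So $V$ has a cyclic order, preserved by the group $\Gamma$ of covering transformations.

For $u,v,w\in V$ let $\ep(u,v,w)$ be $1$ if they are distinct and in counterclockwise order, $-1$ if they are distinct and in clockwise order, and $0$ otherwise. For every $o\in V$ we have
\begin{equation} \ep(u,v,w)=\ep(o,u,v)+\ep(o,v,w)+\ep(o,w,u). \label{cocycle} \end{equation}
Two pairs of points {\em cross} if the four points are distinct and the pairs alternate in the cyclic order.

The $1$-skeleton of $x\in L$ is a deformation retract of $D\smallsetminus P$. Its preimage is therefore a tree $T_x$ with vertex set~$V$. As a graph on $V$, this tree depends only on the isotopy class~$x$. It also determines $x$, because homotopic systems of arcs are isotopic. Paths in trees are always taken without backtracking.

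Since $T_x$ is embedded in a disk with its vertices on the boundary, {\em the endpoints of two disjoint paths in $T_x$ do not cross}. In particular, suppose that deleting an edge $cd$ of $T_x$ splits $V$ into the {\em sides} $V_c\ni c$ and $V_d\ni d$. Then
\begin{equation} \ep(s,t,t')=\ep(s',t,t')\qquad(s,s'\in V_c,\ \ t,t'\in V_d). \label{sides} \end{equation}

A path through consecutive vertices $u,v,w$ {\em turns right} at $v$ if $\ep(u,v,w)=-1$, and {\em turns left} otherwise. Equivalently, it turns right if it leaves $v$ by a later edge than the one by which it arrived.

\subsection{Winding numbers}

\begin{lemdef} \label{winding} There is a function $\om\colon V\times V\to\zz$, the {\em winding number}, such that
\begin{equation} \om(u,v)+\om(v,w)+\om(w,u)=\ep(u,v,w) \label{omega} \end{equation}
for all $u,v,w$, and $\om(u,v)=0$ whenever $uv$ is an edge of some~$T_x$. It is antisymmetric and $\Gamma$-invariant. For every $x$, the value $\om(u,v)$ is the number of right turns minus the number of left turns on the path in $T_x$ from $u$ to~$v$.
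\end{lemdef}

\begin{proof} First fix $x\in L$ and $o\in V$. As $T_x$ is a tree, there is $\lambda\colon V\to\zz$ such that
\[ \om_x(u,v):=\ep(o,u,v)+\lambda(v)-\lambda(u) \]
vanishes on its edges. This function is antisymmetric, and it satisfies (\ref{omega}) by (\ref{cocycle}). The difference $\delta$ of two solutions of (\ref{omega}) is {\em additive}, that is, $\delta(u,w)=\delta(u,v)+\delta(v,w)$. So $\om_x$ is the only solution vanishing on the edges of $T_x$, and is therefore $\Gamma$-invariant. Along a path $v_0,v_1,\ldots$ in $T_x$, equations (\ref{omega}) and (\ref{sides}) give
\[ \om_x(v_0,v_{i+1})-\om_x(v_0,v_i)=-\ep(v_0,v_i,v_{i+1})=-\ep(v_{i-1},v_i,v_{i+1}) \]
for $i\geq1$. So $\om_x$ counts turns as stated.

It remains to show that $\delta=\om_x-\om_y$ is zero for all $x,y\in L$. Let $g\in\Gamma$ correspond to a small counterclockwise loop round a puncture~$p$. The boundary of the region of $x$ containing $p$ lifts to a line in $T_x$ which $g$ translates through $\ell(p)$ edges, and which turns left at every vertex. For $u$ on this line and $k\geq1$ we get $\om_x(u,g^ku)=1-k\ell(p)$. For any $v\in V$, invariance and two applications of (\ref{omega}) show that $\om_x(v,g^kv)$ differs from this number by at most~$2$. The same holds for~$y$. Hence $\delta(v,g^kv)=k\,\delta(v,gv)$ is bounded, so $\delta(v,gv)=0$.

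Such elements $g$ generate $\Gamma$, so $\delta$ vanishes on pairs in the same orbit. It also vanishes on the lifts of the edges in $\partial D$, and these connect all orbits. By additivity, $\delta=0$.
\end{proof}

By (\ref{omega}), the two members of (\ref{sides}) are $\om(s,t)+\om(t,t')-\om(s,t')$ and $\om(s',t)+\om(t,t')-\om(s',t')$. So for the sides of any edge $cd$ of any $T_x$,
\begin{equation} \om(s,t)+\om(s',t')=\om(s,t')+\om(s',t)\qquad(s,s'\in V_c,\ \ t,t'\in V_d). \label{rectangle} \end{equation}

\subsection{Heights of edges}

\begin{definition} Let $x,y\in L$. Let $cd$ be an edge of $T_x$ and $uv$ an edge of $T_y$, with $u\in V_c$ and $v\in V_d$. In other words, the path in $T_x$ from $u$ to $v$ runs through $cd$. We say that $cd$ {\em occurs in $uv$ at height}
\[ \om(u,d)=\om(v,c). \]
The two numbers are equal by (\ref{rectangle}), because $\om(u,v)=\om(c,d)=0$. We use the same words for the images of these edges in~$D$. An edge of $x$ {\em has height $h$ in $y$} if it occurs at height $h$ in some edge of $y$; it may have several heights. The set of all heights of edges of $x$ in $y$ is written $H(x,y)$.
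\end{definition}

Along the path from $u$ to $v$, the height starts and ends at $0$ and changes by $\pm1$ at each turn. So $H(x,y)$ is a finite interval of integers containing~$0$, and it contains $\om(u,t)$ and $\om(v,t)$ for every vertex $t$ of the path. If $H(x,y)=\{0\}$ then every edge of $T_y$ is an edge of $T_x$, so $x=y$.

\begin{example} Suppose all labels are $2$. Number the edges of $x$ in their order at one of the two vertices, as $E_0,\ldots,E_n$, and direct them away from that vertex. Rotating $E_i$ once gives $E_{i-1}^{-1}E_iE_{i+1}^{-1}$, with heights $0,1,0$. Rotating it twice gives $E_{i-1}^{-1}E_{i+1}E_i^{-1}E_{i-1}E_{i+1}^{-1}$, with heights $0,1,2,1,0$.
\end{example}

\begin{lemma}[Substitution] \label{subst} Let $x,y,z\in L$, and let an edge $A$ of $x$ have height $h$ in~$z$. Then there are an edge $B$ of $y$ and integers $i,j$ with $h=i+j$, such that $A$ occurs in $B$ at height $i$ and $B$ has height $j$ in~$z$. In particular, $H(x,z)\subset H(x,y)+H(y,z)$.
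\end{lemma}

\begin{proof} Let a lift $cd$ of $A$ occur at height $h$ in the edge $uv$ of $T_z$. The path in $T_y$ from $u$ to $v$ has a step from some $s\in V_c$ to some $t\in V_d$. Then $cd$ occurs in $st$ at height $\om(s,d)$, and $st$ occurs in $uv$ at height $\om(u,t)$. By (\ref{rectangle}) the sum of these is $\om(u,d)+\om(s,t)=h$.
\end{proof}

\begin{lemma}[Extreme heights] \label{extreme} Let $m$ and $k$ be the least and greatest elements of $H(x,y)$.
\begin{enumerate}
\item[(a)] We have $H(y,x)=-H(x,y)$. If $k>0$ then every edge of $x$ which has height $k$ in $y$ is an arc.
\item[(b)] If $m<k$ then no edge of $x$ has both heights $m$ and $k$ in~$y$.
\end{enumerate}
\end{lemma}

\begin{proof} Let $cd$ occur in $uv$ at height $h$. By (\ref{omega}) we have $\ep(u,c,d)=\om(u,c)-h$ and $\ep(v,d,c)=\om(v,d)-h$. Since $\om(u,c)$ and $\om(v,d)$ lie in $H(x,y)$,
\begin{equation} \ep(u,c,d)\text{ and }\ep(v,d,c)\text{ are $\leq0$ if $h=k$, and are $\geq0$ if $h=m$.} \label{signs} \end{equation}

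(a). Suppose that $h$ is $k$ or $m$, and is nonzero. Then $u\neq c$ and $v\neq d$, so the two signs in (\ref{signs}) are nonzero and equal. This means that $uv$ crosses $cd$. Hence the path in $T_y$ from $c$ to $d$ passes through $u$ or~$v$. In particular $cd$ is not an edge of $T_y$, so it does not lie over $\partial D$. Moreover $\om(d,u)=\om(c,v)=-h$, so $-h\in H(y,x)$. Both sets are intervals containing $0$, so $-H(x,y)\subset H(y,x)$. Interchanging $x$ and $y$ gives equality.

(b). Otherwise, after a covering transformation, one edge $cd$ of $T_x$ occurs in $uv$ at height $k$ and in $st$ at height $m$. Here $uv,st$ are edges of $T_y$ with $u,s\in V_c$ and $v,t\in V_d$. We have $u\neq s$, because $\om(u,d)\neq\om(s,d)$. By (\ref{signs}), going counterclockwise from $d$ we meet $s$ no later than $c$, and $u$ no earlier than~$c$. So $\ep(s,u,d)=1$, and (\ref{sides}) gives $\ep(s,u,t)=1$. Interchanging the two sides gives $\ep(t,v,s)=1$. The cyclic order is therefore $s,u,t,v$, and two edges of $T_y$ cross. This is impossible.
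\end{proof}

\begin{definition} We write $x\preceq y$ if $H(x,y)$ has no negative elements. We put $L_k(x)=\{y\in L: H(x,y)\subset[0,k]\}$.
\end{definition}

The relation $\preceq$ is an ordering: it is transitive by lemma~\ref{subst} and antisymmetric by lemma~\ref{extreme}(a).

\begin{lemma} \label{zigzag} The set $L_1(x)$ is finite.
\end{lemma}

\begin{proof} Let $y\in L_1(x)$, and let $A_1,\ldots,A_r$ be the successive edges of $x$ on the path of an edge of~$y$. The heights alternate between $0$ and $1$, so the path turns right and left alternately. Hence, for $1<i<r$, the edges $A_{i-1}$ and $A_{i+1}$ leave $A_i$ on opposite sides. So $A_i$ is an arc, and it cuts $D$ into a disk containing $A_{i-1}$ and a disk $D_i$ containing $A_{i+1}$. Then $D_2\supsetneq D_3\supsetneq\cdots$, so the arcs $A_2,\ldots,A_{r-1}$ are distinct and $r\leq n+1$. There are finitely many such paths, and $y$ is determined by the paths of its edges.
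\end{proof}

\section{The main result} \label{result}

\subsection{Introduction}

We first find the joins of rotations for the ordering $\preceq$. Then we show that $\preceq$ is $\leq$. The rest is formal.

\subsection{Joins of rotations}

\begin{lemma} \label{rotate} Let $x,y\in L$ and $I\subset\arcs(x)$.
\begin{enumerate}
\item[(a)] If $I$ is non-empty then $H(x,x_I)=\{0,1\}$. In particular $x\prec x_I$.
\item[(b)] Every element of $H(x_I,y)$ lies in $H(x,y)$, or equals $h-1$ for a height $h$ in $y$ of an arc of~$I$.
\item[(c)] We have $x_I\preceq y$ if and only if $x\preceq y$ and no arc of $I$ has height $0$ in~$y$.
\item[(d)] If $I$ is non-empty then $x_I$ is the join, for $\preceq$, of the $x_A$ with $A\in I$.
\end{enumerate}
\end{lemma}

\begin{proof} The edges not in $I$ are common to $x$ and $x_I$. For $A\in I$, lift the path (\ref{slide}) to $u',u,v,v'$ in $T_x$. The edge $E$ comes before $A$, so this path turns right at $u$, and $\om(u',v)=1$. The corresponding path for $A$ in $T_{x_I}$ is $u,u',v',v$, and $\om(v,u')=-1$. Thus
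\begin{equation} \begin{aligned}
&E,A,F&&\text{occur in $A'$ at heights }0,1,0,\\
&E,A',F&&\text{occur in $A$ at heights }0,-1,0.
\end{aligned} \label{table} \end{equation}
The first line proves (a). The second line and lemma~\ref{subst}, applied to $x_I,x,y$, prove~(b).

The ``if'' in (c) follows from (b). Conversely, let $x_I\preceq y$. Then $x\preceq y$ by~(a). An arc $A\in I$ occurs in no edge of $x_I$ other than $A'$, and there only at height~$1$. By lemma~\ref{subst}, applied to $x,x_I,y$, all its heights in $y$ are at least~$1$.

Finally, (c) shows that $x_I\preceq y$ if and only if $x_A\preceq y$ for all $A\in I$. This is~(d).
\end{proof}

\subsection{The two orderings agree}

\begin{lemma} \label{descent} Suppose that $k=\max H(x,y)$ is positive. Then there exists $z\in L_1(x)$ with $x\leq z$ and $H(z,y)\subset H(x,y)\smallsetminus\{k\}$.
\end{lemma}

\begin{proof} Consider the set of $z\in L_1(x)$ with $x\leq z$ and $H(z,y)\subset H(x,y)$. It contains $x$ and is finite by lemma~\ref{zigzag}. Choose $z$ in it maximal for~$\preceq$, and suppose that some edge $A$ of $z$ has height $k$ in~$y$. By lemma~\ref{extreme}(a), $A$ is an arc. We shall show that $z_A$ is in our set, which contradicts maximality.

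By lemma~\ref{extreme}(b), $A$ does not have height $\min H(z,y)$ in~$y$. So $H(z_A,y)\subset H(z,y)$ by lemma~\ref{rotate}(b).

By lemma~\ref{subst} we have $k=i+j$, where $i$ is a height of $A$ in $x$ and $j\in H(x,y)$. Now $j\leq k$, and $i\in H(z,x)\subset\{-1,0\}$ by lemma~\ref{extreme}(a). So $i=0$. By lemma~\ref{extreme}(b), $A$ does not also have height $-1$ in~$x$. So $H(z_A,x)\subset\{-1,0\}$ by lemma~\ref{rotate}(b), that is, $z_A\in L_1(x)$.
\end{proof}

\begin{prop} \label{order} We have $x\leq y$ if and only if $x\preceq y$. Any two elements of $L$ have a common upper bound and a common lower bound. All intervals $[x,y]$ are finite.
\end{prop}

\begin{proof} By lemma~\ref{rotate}(a), $x\leq y$ implies $x\preceq y$.

For any $x,y$, repeated use of lemma~\ref{descent} gives $z\geq x$ such that $H(z,y)$ lies in $H(x,y)$ and has no positive elements. If $x\preceq y$ then $H(z,y)=\{0\}$, so $y=z\geq x$. Thus the two orderings agree. In general we have $y\preceq z$ by lemma~\ref{extreme}(a), so $z$ is a common upper bound. Lower bounds exist by mirror symmetry.

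For $k\geq1$, lemma~\ref{descent} shows that $L_k(x)$ is covered by the sets $L_{k-1}(z)$ with $z\in L_1(x)$. So $L_k(x)$ is finite, by induction. If $x\leq w\leq y$ then $H(x,w)\subset H(x,y)+H(y,w)$, and $H(y,w)$ has no positive elements. Hence $[x,y]\subset L_k(x)$ for $k=\max H(x,y)$.
\end{proof}

\subsection{Word reversing} \label{reversing}

Since $M$ acts freely, a word with source $Mx$ lifts uniquely to a {\em walk} in $L$ from $x$, each step of which is an elementary pair or the reverse of one. If the walk ends at $y$ then the word represents $M(x,y)$. Elementary relations and reversing steps lift too, and we keep the same notation for the lifts.

We now know that $(L,\leq)$ is an ordered set with finite intervals, in which upper and lower bounds exist. By lemmas~\ref{relation} and~\ref{rotate}(d) it has one more property:
\begin{equation} \text{if $a=(x,x_A)$ and $b=(x,x_B)$ then $a\,f(a,b)$ ends at $x_A\vee x_B$.} \label{local} \end{equation}
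The next two lemmas use nothing else.

\begin{lemma} \label{coherent} If $u,v$ are positive walks from $x$ to $y$ then $u\equivp v$.
\end{lemma}

\begin{proof} We use induction on the size of $[x,y]$. If $x=y$ then both walks are empty. Otherwise write $u=au'$ and $v=bv'$, with $a=(x,x_A)$ and $b=(x,x_B)$. Choose a positive walk $w$ from $x_A\vee x_B$ to~$y$. By (\ref{local}) and induction, $u'\equivp f(a,b)\,w$ and $v'\equivp f(b,a)\,w$. So $u\equivp a\,f(a,b)\,w\equivp b\,f(b,a)\,w\equivp v$.
\end{proof}

\begin{lemma} \label{reverse} Reversing steps, applied to any walk $w$ in any order, terminate in a walk $uv^{-1}$ with $u,v$ positive. The endpoint of $u$ is the join of the points visited by~$w$.
\end{lemma}

\begin{proof} A reversing step removes a point $x$, keeps its two neighbours $x_A,x_B>x$, and by (\ref{local}) inserts only points $\leq x_A\vee x_B$. So it does not change the set of common upper bounds of the points visited.

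Fix one such upper bound~$z$. Give a letter or inverse letter of the walk the weight $3^N$, where $N$ is the size of the interval from its lower endpoint to~$z$. A reversing step replaces two letters of some weight $3^N$ by at most four letters of weight at most $3^{N-1}$. The total weight drops, so the process terminates.

A walk to which no step applies has the form $uv^{-1}$. Its common upper bounds are the elements above or equal to the endpoint of $u$, which is therefore the required join.
\end{proof}

\subsection{The Garside tuple}

The map $x\mapsto x\Delta$ is induced by an orientation preserving homeomorphism of $D$ which permutes $Q$ and is the identity outside a collar of $\partial D$. It is therefore a permutation of $L$ which preserves elementary pairs and elementary relations. It commutes with $M$, because each element of $M$ has a representative which is the identity on the collar. So it induces an automorphism $\phi$ as in definition~\ref{tuple}.

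By lemma~\ref{rotate}(a) and proposition~\ref{order} there is a positive walk from $x$ to $x\Delta$. By lemma~\ref{coherent} all such walks define the same morphism $\Delta_{Mx}$ of~$G^+$. These are the $\phi$ and $\Delta_{Mx}$ of \cite{kra08}, where $x\Delta$ is written $xT^2$.

\begin{theorem}[Krammer] \label{main} For every labelling the following hold.
\begin{enumerate}
\item[(a)] The ordered set $(L,\leq)$ is a lattice.
\item[(b)] The elementary morphisms and elementary relations present the groupoid $G$, and the natural functor $G^+\to G$ is injective.
\item[(c)] Together with $\phi$ and the $\Delta_{Mx}$, they form a Garside tuple.
\end{enumerate}
\end{theorem}

\begin{proof} (a). Let $y,z\in L$. By proposition~\ref{order} there are positive walks $u,v$ from a common lower bound to $y$ and~$z$. Lemma~\ref{reverse}, applied to $u^{-1}v$, shows that $y\vee z$ exists. It also shows, for any such $u,v$, that
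\begin{equation} u\un v\text{ is defined, and is a positive walk from $y$ to $y\vee z$.} \label{under} \end{equation}
Meets exist by mirror symmetry.

(b). The relations hold in $G$ by lemma~\ref{relation}. The letters generate $G$ because any two elements of $L$ are joined by a walk. A word which is trivial in $G$ lifts to a closed walk. Reversing steps, which are consequences of the relations, turn it into $uv^{-1}$, where $u,v$ are positive walks with the same endpoints. Then $u\equivp v$ by lemma~\ref{coherent}, so the word is trivial as a consequence of the relations. Lemma~\ref{coherent} also says that $G^+\to G$ is injective.

(c). {\em Atomicity.} A factorisation of a morphism of $G^+$ into nontrivial morphisms lifts to a strictly increasing chain from $x$ to $y$, where $M(x,y)$ is the image of that morphism in~$G$. The interval $[x,y]$ is finite.

{\em Cube condition.} Let the letters $a,b,c$ lead from $x$ to $x_A,x_B,x_C$. By (\ref{under}), both $(a\un b)\un(a\un c)$ and $(b\un a)\un(b\un c)$ are defined, and both are positive walks from $x_A\vee x_B$ to $x_A\vee x_B\vee x_C$. They are equivalent by lemma~\ref{coherent}.

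{\em Garside automorphism.} Let $a$ lead from $x$ to $y=x_A$. By lemma~\ref{rotate}(d) we have $y\leq x\Delta$, so some positive walk from $x$ to $x\Delta$ begins with~$a$. Thus $\Delta_{Mx}\in aG^+$. Both $a\Delta_{My}$ and $\Delta_{Mx}(a\phi)$ are represented by positive walks from $x$ to $y\Delta$, so they are equal by lemma~\ref{coherent}.
\end{proof}

\section{Heights and powers of $\Delta$}

We end with the analogue for arbitrary labels of the theorem of Wiest \cite{wie09}. It identifies the finite sets used above: $L_k(x)=[x,x\Delta^k]$.

\begin{prop} Let $k\geq0$. Then $y\leq x\Delta^k$ if and only if $\max H(x,y)\leq k$.
\end{prop}

\begin{proof} For $k=0$ this is proposition~\ref{order} with lemma~\ref{extreme}(a). Let $k\geq1$. By induction it is enough to show that $\max H(x,y)\leq k$ if and only if $\max H(x\Delta,y)\leq k-1$. The ``if'' follows from lemma~\ref{subst}, because $H(x,x\Delta)=\{0,1\}$.

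Conversely, if $\max H(x\Delta,y)$ is positive then it is a height of an arc $A'$ of $x\Delta$, by lemma~\ref{extreme}(a). By (\ref{table}), the only height of $A'$ in $x$ is~$-1$. By lemma~\ref{subst}, its heights in $y$ are at most $\max H(x,y)-1$.
\end{proof}

\end{document}
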